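\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}

\title{Resonant Transition of Relic Neutrinos in Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A neutrino can absorb a quantum of ultralight scalar dark matter and turn into a heavier singlet fermion. We show that the cosmic expansion carries almost all relic neutrinos through this resonance when the scalar is heavy enough, and we obtain the transition probability beyond perturbation theory. The yield is about a thousand times that of the known collisional mechanism. For a singlet of 1 eV and $m_\phi\gtrsim2\times10^{-7}$ eV, the limit on hot dark matter excludes a band of couplings starting at $g\simeq1.2\times10^{-14}(m_\phi/{\rm eV})$, at least sixteen orders of magnitude below the solar neutrino bound. For a Majorana singlet, an inequality that is monotonic in $g$ extends the exclusion to larger couplings.
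}

\begin{document}
\maketitle

\section{Introduction}

If dark matter is a very light boson, it forms a classical field oscillating at a frequency equal to its mass $m_\phi$ \cite{Hu,Hui}. Its coupling to neutrinos then makes their masses and mixing depend on time \cite{Berlin,Krnjaic,Brdar17}. Chun \cite{Chun} computed, at first order, the probability that a neutrino changes its identity by exchanging a quantum with this field. For a coupling $g$ to a neutrino and a singlet fermion $f$ of mass $m_f$, solar neutrinos with $E_\nu=1$ MeV gave
\begin{equation}\label{solar}
g\lesssim\left\{
\begin{aligned}
&1.4\times10^{-4}\,(m_\phi/10^{-6}\,{\rm eV})\,(m_f/{\rm eV}) &&\mbox{for } m_\phi\ll m_f^2/2E_\nu,\\
&2.9\times10^{-4}\,(m_\phi/10^{-6}\,{\rm eV})^2\,({\rm eV}/m_f) &&\mbox{for } m_\phi\gg m_f^2/2E_\nu .
\end{aligned}\right.
\end{equation}
Such transitions become resonant when $m_\phi$ matches the level splitting \cite{Losada,Gallium,LZ}, but in an experiment this affects only a narrow range of energies.

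The field was much larger in the past, and related neutrino couplings have been constrained by cosmology \cite{Huang,Dev,Aghaie}. For instance, the CMB gives $g<(0.09\mbox{--}0.4)\,m_\phi/{\rm eV}$ for the coupling to two active neutrinos \cite{Huang}. A cosmological tension for the coupling considered here was noted in \cite{Gallium}. Two earlier studies are closest to ours. Berlin and Hooper \cite{BH} used this same coupling to produce keV and heavier sterile neutrinos by the Dodelson--Widrow mechanism \cite{DW}. Their rate is built from the cycle-averaged mixing angle, so it applies when $m_\phi$ is far below the splitting and contains no resonance. Bezrukov, Chudaykin and Gorbunov \cite{BCG} introduced the idea of sweeping a scalar-induced resonance through the neutrino spectrum by the expansion. In their model the scalar modulates the mass of a sterile neutrino which already mixes with the active one.

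In this article we treat the $\nu\to f$ transition of relic neutrinos when $m_\phi$ is large enough to match the splitting. We obtain the probability in closed form, eq.~(\ref{main}), and the resulting limit, eq.~(\ref{limit}). The limit is stronger than (\ref{solar}) by at least sixteen orders of magnitude. It is also 20--35 times stronger than what the mechanism of \cite{BH} would give if extrapolated to these masses. As the resonant yield need not be monotonic in $g$, we then derive a lower bound on the yield that is valid at any coupling.

\medskip

Let us first specify the medium. We take a homogeneous real field that makes up the dark matter, with $m_\phi$ much larger than the Hubble rate $H$:
\begin{equation}\label{bg}
\phi=\frac{\sqrt{2\rho_\phi}}{m_\phi}\cos(m_\phi t+\vartheta),\qquad \rho_\phi=\xi T^3,\qquad H=\frac{T^2}{M_*}.
\end{equation}
Here $T$ is the neutrino temperature, and $\Omega_ch^2=0.120$ \cite{Planck} gives $\xi=2.06$ eV. In the radiation era $M_*=2.24\times10^{27}$ eV before $e^\pm$ annihilation and $2.04\times10^{27}$ eV after it. We use the smaller value in the limits. Our results depend on $g$ through the combination
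\begin{equation}\label{k}
k\equiv\frac{\pi}{2}\,\xi M_*\frac{g^2}{m_\phi^2}=\frac{g^2}{g_0^2},\qquad g_0=1.23\times10^{-14}\,\frac{m_\phi}{\rm eV}.
\end{equation}
We consider $m_f=1$--$100$ eV and neglect the bare neutrino masses. The lepton asymmetry and the effect of the plasma on $\phi$ are set to zero until Section~\ref{sec:back}.

\section{$\nu\to f$ transition in the early Universe}

The interaction is
\begin{equation}
{\cal L}'=g\,\phi\,\overline{f_R}\,\nu_L+{\rm h.c.},
\end{equation}
where $g$ can be chosen real and positive. It induces a mass $\mu=g\phi$, whose mean square is $\delta m^2=g^2\rho_\phi/m_\phi^2$. For momentum $p\gg m_f,|\mu|$, the Hamiltonian is $M^\dagger M/2p$ plus the thermal potential, with $M$ the mass matrix. In the basis $(\nu,f)$ the off-diagonal entry of $M^\dagger M$ is $m_f\mu$. Its diagonal is $(\mu^2,m_f^2+\mu^2)$ for a Majorana $f$ and $(\mu^2,m_f^2)$ for a Dirac $f$. Dropping a multiple of the identity, we have
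\begin{equation}\label{ham}
{\cal H}=\begin{pmatrix}A&h\\ h&0\end{pmatrix},\qquad
A=-\Delta+\eta\frac{\mu^2}{2p},\qquad h=\frac{m_f\mu}{2p}=2\Omega\cos(m_\phi t+\vartheta),
\end{equation}
where $\eta=0$ (Majorana) or $1$ (Dirac), and
\begin{equation}\label{defs}
\Omega^2=\frac{m_f^2\,\delta m^2}{8p^2},\qquad \Delta=\Delta_0+V,\qquad \Delta_0=\frac{m_f^2}{2p},\qquad V=c_VG_F^2\,pT^4 .
\end{equation}
The neutrino collision rate is $\Gamma=c_\Gamma G_F^2pT^4$. The coefficients are $(c_V,c_\Gamma)=(80,1.27)$ for $\nu_e$ and $(22,0.92)$ for $\nu_{\mu,\tau}$ \cite{NR,EKT}. Numbers are quoted for $\nu_e$ unless stated otherwise.

For each comoving momentum $y=p/T$, the density matrix obeys the kinetic equation \cite{SR} in the usual relaxation-time approximation,
\begin{equation}
\dot\varrho=-i[{\cal H},\varrho]-\frac12\left\{\begin{pmatrix}\Gamma&0\\0&0\end{pmatrix},\ \varrho-n(y)\,{\bf 1}\right\},\qquad n(y)=\frac{1}{e^y+1}.
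\end{equation}
Its solution starting from $\varrho={\rm diag}(n,0)$ is $\varrho=n({\bf 1}-\psi\psi^\dagger)$, where
\begin{equation}\label{psi}
i\dot\psi_\nu=\Big(A-\frac{i\Gamma}{2}\Big)\psi_\nu+h\psi_f,\qquad i\dot\psi_f=h\psi_\nu,
\end{equation}
with $(\psi_\nu,\psi_f)=(0,1)$ initially. The norm $N=\psi^\dagger\psi\equiv e^{-\tau}$ satisfies $\dot N=-\Gamma|\psi_\nu|^2$ and never increases. The transition probability and the excess of the total occupation are then
\begin{equation}\label{P}
P_{\nu\to f}\equiv\frac{\varrho_{ff}}{n}=1-|\psi_f|^2\ \geq\ 1-e^{-\tau}=\frac{{\rm Tr}\,\varrho-n}{n}.
\end{equation}
The same equations hold for antineutrinos.

Two known results follow from (\ref{psi}). First, set $\Gamma=V=0$ and keep $p$ and $\Omega$ constant over a time $L$. At first order in $h$, the average over $\vartheta$ gives $P_{\nu\to f}=\sum_\pm4\Omega^2\sin^2(\Delta_\pm L/2)/\Delta_\pm^2$ with $\Delta_\pm=\Delta_0\pm m_\phi$, which is the formula of \cite{Chun}. Second, for $m_\phi,|h|,\Gamma\ll\Delta$ one has $\psi_\nu\simeq h\psi_f/\Delta$, and the cycle average gives $\dot\tau=2\Gamma\Omega^2/\Delta^2$. This is the mechanism of \cite{BH}. Using $dt=-dT/(HT)$, we find
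\begin{equation}\label{coll}
\tau=c_\Gamma G_F^2\,y\,\xi M_*\frac{g^2}{m_\phi^2}\int_0^\infty\!\frac{m_f^2\,T^5\,dT}{(m_f^2+2c_VG_F^2y^2T^6)^2}=\kappa_c\frac{k}{y},\qquad \kappa_c=\frac{c_\Gamma}{6\pi c_V}.
\end{equation}
Numerically $\kappa_c=8.4\times10^{-4}$ for $\nu_e$ and $2.2\times10^{-3}$ for $\nu_{\mu,\tau}$.

\section{Resonant transition}\label{sec:res}

At fixed $y$ we have $\Delta_0\propto T^{-1}$ and $V\propto T^5$. The splitting is thus smallest when $5V=\Delta_0$, which happens at $T_m=14\,{\rm MeV}\,(m_f/y\,{\rm eV})^{1/3}$. Its minimum is
\begin{equation}\label{mr}
\Delta_m=m_r\,y^{-2/3},\qquad m_r=\frac35\,m_f^{5/3}(10c_VG_F^2)^{1/6}=4.15\times10^{-8}\,{\rm eV}\Big(\frac{m_f}{\rm eV}\Big)^{5/3}.
\end{equation}
A mode with $\Delta_m<m_\phi$ crosses the resonance $\Delta=m_\phi$ twice, once above $T_m$ and once below it. In this section we take $m_\phi\gtrsim5m_r$, so that all modes with $y>0.09$ do so.

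Near a crossing, let us write $\psi_\nu=e^{i(m_\phi t+\vartheta)}b$ and drop the terms oscillating at $2m_\phi$. The Dirac term in $A$ is of order $\Omega^2/m_\phi$ and can also be dropped. Equation (\ref{psi}) becomes
\begin{equation}\label{rwa}
i\dot b=\Big(m_\phi-\Delta-\frac{i\Gamma}{2}\Big)b+\Omega\psi_f,\qquad i\dot\psi_f=\Omega b .
\end{equation}
The crossing covers a fraction ${\rm Max}[\Omega,\Gamma,\sqrt{Hm_\phi}\,]/m_\phi$ of a Hubble time. This fraction controls the dropped terms, and it is small: $\Gamma/m_\phi\leq c_\Gamma/c_V$, $H/m_\phi\lesssim10^{-5}$, and $\Omega/m_\phi\lesssim0.1$ in the range of $g$ used below. We may therefore take $\Omega$ and $\Gamma$ constant and $\Delta$ linear in $t$.

This is the Landau--Zener problem with one decaying level, solved by Akulin and Schleich \cite{AS} (see also \cite{CKY} for sterile neutrinos). If $b=0$ long before the crossing, then $|\psi_f|^2$ is multiplied by $e^{-x}$ with $x=2\pi\Omega^2/|\dot\Delta|$, for any $\Omega$ and independently of $\Gamma$. The result thus holds both before and after neutrino decoupling. Inserting $\dot\Delta=H(\Delta_0-5V)$, $\Omega^2=\Delta_0\,\delta m^2/4p$ and (\ref{bg}), we obtain
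\begin{equation}\label{x}
x=\frac{\pi}{2}\,\frac{\delta m^2}{pH}\,\frac{\Delta_0}{|\Delta_0-5V|}=\kappa\,\frac ky,\qquad \kappa=\frac{\Delta_0}{|\Delta_0-5V|}.
\end{equation}

Collisions erase any $\psi_\nu$ generated at the first crossing, since $\Gamma\gg H$ there. The second crossing is then entered with $b\simeq0$ and $|\psi_f|\leq1$. At that point $5V<\Delta_0$, so $\kappa\geq1$. After it,
\begin{equation}\label{main}
P_{\nu\to f}\ \geq\ 1-\exp\Big(-\frac ky\Big)=1-\exp\Big(-\frac{\pi\,\xi M_*\,g^2}{2\,y\,m_\phi^2}\Big).
\end{equation}
For $m_\phi\gg m_r$ the first crossing has $\kappa\ll1$, the second has $\kappa\to1$, and (\ref{main}) becomes an equality. The second crossing then occurs at
\begin{equation}\label{Tres}
T=\frac{m_f^2}{2y\,m_\phi}=\frac{50\,{\rm keV}}{y}\Big(\frac{m_f}{\rm eV}\Big)^2\Big(\frac{10^{-5}\,{\rm eV}}{m_\phi}\Big).
\end{equation}
This lies in the radiation era, with $p\gg m_f$, for all $m_\phi\lesssim10^{-2}$ eV.

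Notice that the exponent is independent of $m_f$ and of the weak interaction. It exceeds the collisional one (\ref{coll}) by $1/\kappa_c$, which is $1200$ for $\nu_e$ and about $450$ for $\nu_{\mu,\tau}$. As a check, the process $\nu\phi\to f$ has the cross section $\sigma=\pi g^2\delta(s-m_f^2)$ with $s=2pm_\phi$. Its optical depth $\int dt\,\sigma\rho_\phi/m_\phi=\pi g^2\rho_\phi/(m_f^2m_\phi H)$ is exactly $k/y$. If $f$ couples to several neutrino mass eigenstates, the crossing splits into nearby ones which share $g^2$. The survival probabilities multiply \cite{DO}, and (\ref{main}) is unchanged.

The produced fermions are a hot relic with $\Omega_fh^2=Fm_f/94\,{\rm eV}$, where $F$ is the average of $P_{\nu\to f}$ with the weight $y^2n(y)$. We have $1-e^{-k/y}\geq k/(k+y)$, and the right-hand side is convex in $y$. Jensen's inequality with $\langle y\rangle=3.15$ gives $F\geq k/(k+3.15)$. Requiring $Fm_f<m_{\max}$, we arrive at
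\begin{equation}\label{limit}
g<g_0\sqrt{\frac{3.15\,m_{\max}}{m_f-m_{\max}}}=\frac{m_\phi}{\rm eV}\times\left\{
\begin{aligned}
&1.2\times10^{-14}&&\mbox{for } m_f=1\ {\rm eV},\\
&5.8\times10^{-15}&&\mbox{for } m_f=10\ {\rm eV},\\
&1.8\times10^{-15}&&\mbox{for } m_f=100\ {\rm eV}.
\end{aligned}\right.
\end{equation}
For $m_{\max}$ we used the Planck limits on the effective mass of a sterile neutrino \cite{Planck}. These are $0.23$ eV for thermal masses below 2 eV, used in the first line, and $0.65$ eV for thermal masses below 10 eV, used in the others. They serve as benchmarks, since we have not repeated the likelihood analysis for the spectrum (\ref{main}), and the last line lies outside the Planck prior. The limit depends only on the square root of $m_{\max}$ when $m_{\max}\ll m_f$.

Two effects restrict this argument at larger $g$. The first is the decay $f\to\nu\phi$, whose rate is at most $g^2m_f/16\pi$ \cite{BH}. It stays below $0.15H_0$ for $g<10^{-16}({\rm eV}/m_f)^{1/2}$.

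The second is a later resonance that can turn $f$ back into $\nu$. As $h$ is odd in $\phi$ and $A$ is even, the next resonance involves three quanta and lies at $\Delta=3m_\phi$. Perturbation theory with intermediate states detuned by $\pm2m_\phi$ \cite{Shirley} gives it the effective coupling
\begin{equation}
\Omega_3=\frac{\Omega^3}{4m_\phi^2}-\eta\,\frac{\Omega^3}{6m_\phi^2},
\end{equation}
where the Dirac term comes from the $2m_\phi$ harmonic of $A$. At this crossing $T$ is one third of (\ref{Tres}), so both $\Omega^2$ and $|\dot\Delta|$ are reduced by a factor of 3. In terms of the values at the one-quantum crossing, its exponent is
\begin{equation}
x_3\leq\frac{x}{144}\frac{\Omega^4}{m_\phi^4}=\frac{x^3H^2}{576\pi^2m_\phi^2}=\frac{k^3m_f^8}{9216\,\pi^2y^7m_\phi^6M_*^2}.
\end{equation}
We demand $x_3<0.1$ for $y>1$, a range containing 94\% of the neutrinos. Higher resonances are suppressed by further powers of $\Omega/m_\phi$. Hence all couplings between (\ref{limit}) and
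\begin{equation}\label{top}
g_{\rm top}={\rm Min}\left[10^{-16}\Big(\frac{\rm eV}{m_f}\Big)^{1/2},\ \ 7\times10^{-5}\Big(\frac{m_\phi}{\rm eV}\Big)^2\Big(\frac{\rm eV}{m_f}\Big)^{4/3}\right]
\end{equation}
are excluded, for either a Dirac or a Majorana $f$. The band is open up to $m_\phi$ of a few meV.

\section{Transition at arbitrary coupling}\label{sec:any}

Let us now turn to larger couplings. They can populate $f$ before neutrino decoupling, which raises $N_{\rm eff}$ at nucleosynthesis whether or not $f$ decays later. We need a lower bound on $\tau$ that assumes neither small mixing nor adiabatic evolution. We obtain it with a test function, in the spirit of the observability estimates of control theory \cite{Lions}.

Define $q=|\psi_\nu|^2/N$ and $u=\psi_\nu\psi_f^*/N$. They satisfy $\dot\tau=\Gamma q$ and $q^2+|u|^2=q$. Differentiating $u$ with (\ref{psi}) gives the identity
\begin{equation}
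(1-2q)\,h=i\dot u-Au+\frac i2(1-2q)\,\Gamma u .
\end{equation}
Multiply it by any smooth complex function $\chi(t)$ of compact support, and integrate by parts:
\begin{equation}
\int\!dt\,\chi h=\int\!dt\left[2q\chi h-\Big(i\dot\chi+A\chi-\frac i2(1-2q)\Gamma\chi\Big)u\right].
\end{equation}
By the Cauchy--Schwarz inequality applied to the vector $(q,{\rm Re}\,u,{\rm Im}\,u)$, the real part of the integrand on the right is at most $\sqrt q\,R$, where
\begin{equation}
R^2=4h^2({\rm Re}\,\chi)^2+\max_{-1\leq\sigma\leq1}\Big|i\dot\chi+A\chi-\frac i2\sigma\Gamma\chi\Big|^2 .
\end{equation}
Since $2\sqrt qR\leq\Gamma q+R^2/\Gamma$, it follows that
\begin{equation}\label{var}
\tau\ \geq\ \int\!dt\left[2h\,{\rm Re}\,\chi-\frac{R^2}{\Gamma}\right].
\end{equation}
This is an exact consequence of (\ref{psi}) for any $\phi(t)$.

For a Majorana $f$, the entry $A$ does not depend on $g$. Consider the rescaling $g\to\zeta g$, $\chi\to\chi/\zeta$ with $\zeta>1$. The terms containing $h$ are unchanged, while the rest of $R^2$ is divided by $\zeta^2$. Therefore, {\it a lower bound on $\tau$ obtained from (\ref{var}) at one coupling holds at every larger coupling}, for the same $\phi(t)$. We only need to evaluate it at threshold, where the mixing is small. The rest of this section assumes a Majorana $f$.

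We choose $\chi=\lambda\,e^{-i(m_\phi t+\vartheta)}$ with $\lambda$ real and slowly varying. Over a cycle, $2h\,{\rm Re}\,\chi$ averages to $2\Omega\lambda$ and $4h^2({\rm Re}\,\chi)^2$ to $6\Omega^2\lambda^2$. The last term of $R^2$ equals $(\Delta-m_\phi)^2\lambda^2+(|\dot\lambda|+\Gamma\lambda/2)^2$ for $\lambda\geq0$. Neglecting $\dot\lambda$ and taking $\lambda=\Gamma\Omega/D$, we find
\begin{equation}\label{lor}
\tau\geq\int\!dt\,\frac{\Gamma\,\Omega^2}{D}\qquad\mbox{for any smooth}\quad D\geq(\Delta-m_\phi)^2+\frac{\Gamma^2}{4}+6\Omega^2 .
\end{equation}
The integral can be restricted to any period in which $\lambda$ varies slowly. There are three cases.

For $H(T_m)\ll m_\phi\ll m_r$ we take $D\simeq\Delta^2$. This gives half of (\ref{coll}), since our $\chi$ keeps only the absorption channel.

For $m_\phi\gtrsim m_r$ we integrate the Lorentzian across the first crossing, which reproduces $x$ of (\ref{x}). Near threshold, $\dot\lambda$ and $6\Omega^2$ give relative corrections of order $|\dot\Delta|/\Gamma^2$. This ratio is $0.06$ for $m_\phi=m_r$, $m_f=1$ eV and $y=4$, and it decreases with both masses. Let $w=m_\phi/\Delta_m$. As $V\leq m_\phi$ at the crossing and $V(T_m)=\Delta_m/6$, the crossing lies at $T\leq(6w)^{1/5}T_m$. With $\Delta_0(T_m)=5\Delta_m/6$, this gives $\kappa\geq\Delta_0/5m_\phi\geq(6w)^{-6/5}$.

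For $m_\phi\gtrsim10^{-5}$ eV the first crossing moves above about 50 MeV, where (\ref{bg}) and (\ref{defs}) become inaccurate. We then use only temperatures below $T_1=30$ MeV and take $D\simeq m_\phi^2$. For $m_\phi\gtrsim5m_r$ this is allowed over the range that dominates the integral, because $\Delta<2m_\phi$ there.

In these three cases, respectively,
\begin{equation}\label{three}
\tau\ \gtrsim\ \frac{\kappa_c}{2}\,\frac ky,\qquad
\Big(\frac{m_r}{6m_\phi}\Big)^{6/5}\frac{k}{y^{9/5}},\qquad
\frac{c_\Gamma G_F^2m_f^2T_1^4}{16\pi m_\phi^2}\,\frac ky .
\end{equation}
Each has the form $K/y^\alpha$. By (\ref{P}) and Jensen's inequality, the extra radiation is at least $K/(K+\langle y^\alpha\rangle)$ of a neutrino species. The weight is now $y^3n(y)$, for which $\langle y\rangle=4.11$ and $\langle y^{9/5}\rangle=14.8$. For production below about 55 MeV, the entropy of muons and pions dilutes this by a factor no smaller than $(10.75/15)^{4/3}=0.64$. Thus $K>2\langle y^\alpha\rangle$ implies $\Delta N_{\rm eff}>0.4$, in conflict with nucleosynthesis \cite{Yeh}. The resulting bounds are
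\begin{equation}\label{neff}
g\lesssim\frac{m_\phi}{\rm eV}\times\left\{
\begin{aligned}
&2\times10^{-12}&&\mbox{for } 10^{-12}\,{\rm eV}\lesssim m_\phi\ll m_r,\\
&2\times10^{-13}\,(m_\phi/m_r)^{3/5}&&\mbox{for } m_r\lesssim m_\phi\lesssim10^{-5}\,{\rm eV},\\
&2\times10^{-5}\,(m_\phi/m_f)&&\mbox{for } {\rm Max}[5m_r,10^{-5}\,{\rm eV}]\lesssim m_\phi\lesssim10^{-3}\,{\rm eV}.
\end{aligned}\right.
\end{equation}
The first line is the mechanism of \cite{BH} applied to light singlets. It needs $m_f\lesssim30$ eV to keep the production below 55 MeV.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_f$ [eV]&$m_\phi$ [eV]&solar bound (\ref{solar})&excluded band (\ref{limit}), (\ref{top})&Majorana bound (\ref{neff})\\
\hline
1&$10^{-6}\ ^\dagger$&$3\times10^{-4}$&$1.2\times10^{-20}$ to $7\times10^{-17}$&$1\times10^{-18}$\\
1&$10^{-5}$&$3\times10^{-2}$&$1.2\times10^{-19}$ to $1\times10^{-16}$&$5\times10^{-17}$\\
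1&$10^{-3}$&$>1$&$1.2\times10^{-17}$ to $1\times10^{-16}$&$2\times10^{-11}$\\
10&$10^{-5}\ ^\dagger$&$1\times10^{-2}$&$5.8\times10^{-20}$ to $3\times10^{-17}$&$5\times10^{-18}$\\
100&$10^{-3}\ ^\dagger$&$>1$&$1.8\times10^{-18}$ to $1\times10^{-17}$&$2\times10^{-13}$\\
\hline
\end{tabular}
\caption{Constraints on $g$. In the rows marked $\dagger$, a self-generated lepton asymmetry could affect the band, as discussed in Section~\ref{sec:back}.}
\label{tab}
\end{table}

Table~\ref{tab} compares these results with the solar bound. For $m_f=1$ eV and $2\times10^{-7}\,{\rm eV}\lesssim m_\phi\lesssim10^{-5}$ eV, the bound (\ref{neff}) falls inside the band of Section~\ref{sec:res}. The two excluded regions then join, and (\ref{limit}) is an upper bound on $g$. For heavier $\phi$ a gap opens between (\ref{top}) and (\ref{neff}). There $f$ is unstable on cosmological time scales, and we make no claim. For a Dirac $f$ the rescaling argument fails, and our result is the band alone.

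\section{Back-reaction on the medium}\label{sec:back}

Let us finally examine how the transition changes the medium. Each $f$ made at resonance absorbs one scalar quantum. This removes a fraction $0.18Fm_\phi/\xi$ of the dark matter, which is negligible.

A resonance can also amplify a small lepton asymmetry \cite{FTV}. The resulting potential $V_L=2\sqrt2G_F(n_\nu-n_{\bar\nu})$ shifts the second crossing of $\nu$ and $\bar\nu$ to
\begin{equation}
y_\pm=\frac{y_0}{1\pm v},\qquad y_0=\frac{m_f^2}{2Tm_\phi},\qquad v=\frac{V_L}{m_\phi},
\end{equation}
where we neglect $V$. Even the conversion of a whole species gives only $|V_L|\leq0.26\,G_FT^3$. For $m_\phi\gtrsim3\times10^{-6}\,{\rm eV}\,(m_f/{\rm eV})^{3/2}$ this means $|v|<0.005/y_0^3$, and Section~\ref{sec:res} is unaffected.

For lighter $\phi$ we can bound the effect when the conversion is weak. The production rate per volume from each species is
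\begin{equation}
\int\!\frac{d^3p}{(2\pi)^3}\,n\,2\pi\Omega^2\,\delta(\Delta_0-m_\phi\mp V_L)=\frac{\delta m^2\,T^2}{4\pi}\,G(y_\pm),\qquad G(y)=y^2n(y).
\end{equation}
As $v\to1$, the antineutrino conversion stops while the neutrino conversion continues, so $v$ is driven back down. The same holds with the roles exchanged as $v\to-1$. An initially small asymmetry therefore keeps $|v|<1$, and one of $y_\pm$ always lies between $y_0/2$ and $y_0$. Since $G$ has a single maximum, the comoving yield is proportional to
\begin{equation}
\int\!\frac{dy_0}{y_0}\,[G(y_+)+G(y_-)]\ \geq\ \int\!\frac{dy_0}{y_0}\,{\rm Min}[G(y_0/2),G(y_0)]=0.50 ,
\end{equation}
where the two arguments of the minimum cross at $y_0=2\ln(2+\sqrt7)$. Without an asymmetry the integral is $\pi^2/6=1.64$. At weak conversion, then, the limit (\ref{limit}) is relaxed by at most a factor of $1.8$. We have not analyzed the asymmetry at strong conversion in this mass range, and (\ref{neff}) assumes that it is negligible.

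The plasma also gives the scalar a thermal mass-squared of at most $g^2T^2/6$. At the temperatures used here it is small compared with $m_\phi^2$ for $g$ up to a few times $10^{-8}(m_\phi/{\rm eV})$. This is the range in which $\phi(t)$ is independent of $g$, so that the rescaling argument applies as stated.

Beyond this range we have only an estimate. The field oscillates at $\omega\simeq gT/\sqrt6$, and conservation of its quanta gives $\delta m^2=g^2\xi T^3/(m_\phi\omega)$. Repeating the third case of (\ref{three}) with this frequency yields $K\simeq4\times10^{-11}(m_f/{\rm eV})^2({\rm eV}/gm_\phi)$. For $m_\phi\lesssim10^{-5}$ eV, this indicates that the exclusion continues up to $g\sim10^{-2}(m_\phi/{\rm eV})$. There the induced mass approaches $T$, and (\ref{ham}) ceases to apply.

\section{Conclusion}

We have studied the $\nu\to f$ transition in oscillating scalar dark matter for the relic neutrinos. For $m_\phi\gg m_r$ they are redshifted through a resonance and convert with probability $1-e^{-k/y}$, independently of the collision rate and of the singlet mass. The resulting hot relic excludes a band of couplings starting at $g\simeq(0.2\mbox{--}1.2)\times10^{-14}(m_\phi/{\rm eV})$ for $m_f=1$--$100$ eV and $m_\phi$ up to a few meV. This is at least sixteen orders of magnitude below the solar bound. For a Majorana singlet, a bound on the yield that is monotonic in $g$ excludes larger couplings through $N_{\rm eff}$. Unlike the solar bound, these limits require the field to be present in the radiation era. They do not constrain transitions among the active flavors, which are almost equally populated at that time.

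\end{document}
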